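\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\SVa}{\mathrm{SV}_{\mathrm{asph}}}
\DeclareMathOperator{\SV}{SV}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\title{Dense simplicial volumes of aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

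\begin{document}
\maketitle

\begin{abstract}
  We prove that, in dimension~$8$ and in every dimension from~$10$ on, the
  simplicial volumes of closed aspherical manifolds are dense in a half-line.
  Surface bundles over a single aspherical manifold suffice. In the same
  dimensions, no algorithm approximates the simplicial volume of aspherical
  manifolds, whatever computable error is allowed.
\end{abstract}

\section{Introduction}

Gromov's simplicial volume~$\|M\|$ of an oriented closed connected
manifold~$M$ is the infimum of the $\ell^1$-norms of its real fundamental
cycles~\cite{Gro}. It depends only on the image of the fundamental class in
the homology of~$\pi_1(M)$, so aspherical manifolds are its most natural
domain. Let $\SV(d)$ be the set of simplicial volumes in dimension~$d$ and let
$\SVa(d) \subset \SV(d)$ consist of the values taken by aspherical manifolds.
For~$d \leq 3$, these sets are well-ordered, by geometrisation and the
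J\o rgensen--Thurston theorem.

Heuer and L\"oh discovered that $\SV(d)$ is dense in~$\R_{\geq 0}$
for all~$d \geq 4$~\cite{HLspec}. They went on to find arbitrarily small
transcendental values and to show that every value is
right-computable~\cite{HLtrans}. Their manifolds come from Thom realisation
and surgery, which give no control over asphericity. This leaves the
possibility that $\SVa(d)$ is as sparse in high dimensions as it is in
dimension~$3$. We show that it is not.

\begin{theorem}\label{theorem:dense}
  Let $d = 8$ or $d \geq 10$, and let $S$ be the oriented closed surface of
  genus~$2$. Then there is an oriented closed connected aspherical
  $(d-2)$-manifold~$W$ such that the simplicial volumes of the oriented
  $S$-bundles over~$W$ are dense in~$\bigl[\,\|W \times S\|, \infty\bigr)$.

  In particular, $\SVa(d)$ is dense in a half-line and is \emph{not}
  well-ordered.
\end{theorem}

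This determines the closure of~$\SVa(d)$ outside of a bounded interval.
The same method shows that asphericity does not make simplicial
volume accessible to computation:

\begin{theorem}\label{theorem:noalg}
  Let $d = 8$ or $d \geq 10$, and let $f \colon \N \to \N$ be computable.
  Then there is \emph{no} algorithm that, given a triangulated oriented closed
  connected aspherical $d$-manifold~$M$, returns a number~$m \in \N$ with
  \[ m \leq \|M\| \leq f(m). \]
\end{theorem}

For instance, $\|M\|$ can be computed neither up to a bounded additive error
nor up to a bounded factor.

The closest earlier results are the following. Fujiwara and Manning used Dehn
filling to produce infinite families of aspherical manifolds with positive and
uniformly bounded simplicial volume~\cite{FM}. Kastenholz and Reinhold
realised prescribed simplicial volumes by mapping tori, without requiring
asphericity~\cite{KR}. For general manifolds, non-computability of simplicial
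volume goes back to Weinberger~\cite[p.~88]{Wei}; see also~\cite{FLM}. To our
knowledge, no dimension was known in which $\SVa(d)$ contains an infinite
strictly decreasing sequence.

Our results do not cover the dimensions~$4$, $5$, $6$, $7$, $9$, and they do
not settle whether $\SVa(d)$ has a gap at~$0$. Indeed, all bundles in
Theorem~\ref{theorem:dense} have simplicial volume at
least~$4 \cdot \|W\|$~\cite[Theorem~2]{HK}. Corollary~\ref{cor:gap} reduces
the absence of a gap to the existence of a single mapping torus.

\begin{quest}
  Is $\SVa(d)$ dense in~$\R_{\geq 0}$ for all large~$d$?
\end{quest}

\subsection*{Proof of Theorem~\ref{theorem:dense}}

It is easy to embed a prescribed low-degree homology class into a closed
aspherical manifold. The difficulty is to make the \emph{fundamental class}
depend on it. We achieve this by twisting a bundle along a hypersurface.
Below, homology has real coefficients, a class is \emph{integral} if it comes
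from integral homology, and $\|\cdot\|_1$ is the $\ell^1$-semi-norm.

\begin{setup}\label{setup}
  Let $Z$ and~$B$ be oriented closed connected smooth manifolds and let
  $p \colon Z \to S^1 = \R/\Z$ be a smooth bundle with connected fibre~$F$.
  For~$u \in H^1(B;\Z)$, we choose a smooth map~$f_u \colon B \to S^1$
  representing~$u$ and put
  \[ B_u := \bigl\{ (x,z) \in B \times Z \bigm| p(z) = f_u(x) \bigr\}. \]
  The projection~$\pi \colon B_u \to B$ is an oriented $F$-bundle. Hence,
  $B_u$ is an oriented closed connected manifold, which is aspherical if $B$
  and~$F$ are. We write
  \[ \pi^! \colon H_k(B) \to H_{k + \dim F}(B_u), \qquad
     \xi \cap [B] \mapsto \pi^*\xi \cap [B_u]
  \]
  for the transfer. It preserves integrality and satisfies~$\pi^![B] = [B_u]$.
\end{setup}

\begin{theorem}[twisting formula]\label{theorem:twist}
  In Setup~\ref{setup}, all~$\gamma \in H_k(B)$ satisfy
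  \[ \|\pi^!\gamma\|_1
     = \bigl\| \gamma \times [F] + \epsilon \cdot (u \cap \gamma) \times [Z] \bigr\|_1 .
  \]
  The right-hand side is computed in~$B \times Z$, and the
  sign~$\epsilon \in \{\pm 1\}$ depends only on~$k$ and the dimensions.
\end{theorem}

Thus, the simplicial volumes of all the manifolds~$B_u$ are values of one
semi-norm on one finite-dimensional vector space. We arrange that this
semi-norm vanishes in an irrational direction, first in degree~$2$.

\begin{theorem}\label{theorem:complex}
  There exist a finite aspherical $2$-complex~$X$, disjoint $\pi_1$-injective
  subcomplexes~$\Sigma_1, \Sigma_2 \subset X$ that are oriented closed surfaces
  of genus~$2$, a number~$c > 0$, and a transcendental number~$\theta$ such that
  \[ \bigl\| a \cdot [\Sigma_1] + b \cdot [\Sigma_2] \bigr\|_1
     = c \cdot |a + \theta \cdot b|
  \]
  in~$H_2(X)$ for all~$a,b \in \R$.
\end{theorem}

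The number~$\theta$ is a quotient of rotation numbers in~$\SL_2(\Z[1/2])$.
Calegari used this group to obtain transcendental stable commutator
lengths~\cite[Example~5.38]{Cal}, and Heuer and L\"oh brought it to bear on
simplicial volume~\cite{HLtrans}. Davis' reflection group trick and a first
application of the twisting formula then move such classes into codimension~$1$:

\begin{theorem}\label{theorem:codim}
  Let $n = 6$ or $n \geq 8$. There is a constant~$C_n > 0$ with the following
  property. Let $X$ be a finite aspherical $2$-complex and let
  $\Sigma_1, \dots, \Sigma_r \subset X$ be disjoint $\pi_1$-injective
  subcomplexes that are oriented closed connected surfaces of positive genus.
  Then there exist an oriented closed connected aspherical smooth
  $n$-manifold~$W$ and integral classes~$\zeta_1, \dots, \zeta_r \in H_{n-1}(W)$
  such that, for all~$a \in \R^r$,
  \[ \frac1{C_n} \cdot \Bigl\| \sum_i a_i \cdot [\Sigma_i] \Bigr\|_1
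     \leq \Bigl\| \sum_i a_i \cdot \zeta_i \Bigr\|_1
     \leq C_n \cdot \Bigl\| \sum_i a_i \cdot [\Sigma_i] \Bigr\|_1 .
  \]
\end{theorem}

This contrasts with closed $3$-manifolds, where the $\ell^1$-semi-norm in
codimension~$1$ is twice the Thurston norm~\cite{Gab} and so takes integer
values on integral classes.

For the rest of the article, we fix an oriented closed hyperbolic
$3$-manifold~$Y$ that fibres over the circle with fibre~$S$~\cite{Thu}.
It satisfies~$\|Y\| > 0$~\cite{Gro}. We also use throughout that continuous
maps do not increase~$\|\cdot\|_1$ and that classes $\alpha$,~$\beta$ of
degrees $k$,~$l$ satisfy~\cite[Section~2.4]{HLspec}
\begin{equation}\label{eq:prod}
  \|\alpha\|_1 \cdot \|\beta\|_1 \leq \|\alpha \times \beta\|_1
  \leq \binom{k+l}{k} \cdot \|\alpha\|_1 \cdot \|\beta\|_1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem:dense}]
  We apply Theorem~\ref{theorem:codim}, with~$n = d-2$, to the complex of
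  Theorem~\ref{theorem:complex}. This gives an aspherical manifold~$W$ and
  integral classes~$\zeta_1, \zeta_2 \in H_{n-1}(W)$ with
  \[ \|\zeta_1\|_1 > 0 \quad\text{and}\quad \|\zeta_2 - \theta \cdot \zeta_1\|_1 = 0 . \]
  For~$a,b \in \Z$, Poincar\'e duality provides a class~$u \in H^1(W;\Z)$
  with~$u \cap [W] = a \cdot \zeta_1 + b \cdot \zeta_2$. Let $M_{a,b} := W_u$ be the
  corresponding $S$-bundle over~$W$, formed with~$Z = Y$. By~\eqref{eq:prod},
  the class~$(\zeta_2 - \theta \cdot \zeta_1) \times [Y]$ has semi-norm zero.
  Theorem~\ref{theorem:twist} therefore shows that
  \[ \|M_{a,b}\| = g(a + \theta \cdot b), \quad\text{where}\quad
     g(t) := \bigl\| [W] \times [S] + \epsilon \cdot t \cdot \zeta_1 \times [Y] \bigr\|_1 .
  \]
  The function~$g \colon \R \to \R$ is Lipschitz, we have~$g(0) = \|W \times S\|$, and
  \[ g(t) \geq |t| \cdot \|\zeta_1\|_1 \cdot \|Y\| - g(0) . \]
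  Hence, $g(\R)$ contains~$[g(0), \infty)$. As $\theta$ is irrational,
  $\Z + \theta \cdot \Z$ is dense in~$\R$. So the numbers~$\|M_{a,b}\|$ are dense
  in~$g(\R)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{theorem:noalg}}

We replace the complex of Theorem~\ref{theorem:complex} by complexes that
encode a word problem.

\begin{theorem}\label{theorem:word}
  Let $n = 6$ or $n \geq 8$. There exist a finitely presented group~$G_0$ with
  unsolvable word problem, a number~$\kappa > 0$, and an algorithm with the
  following property. Given a word~$w$ in the generators of~$G_0$, the algorithm
  returns a triangulated oriented closed connected aspherical $n$-manifold~$W$
  and a class~$u \in H^1(W;\Z)$ such that
  \begin{itemize}
  \item $\|u \cap [W]\|_1 = 0$ if $w = 1$ in~$G_0$, and
  \item $\|u \cap [W]\|_1 \geq \kappa$ otherwise.
  \end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:noalg}]
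  \emph{Assume} for a contradiction that there is such an algorithm. Let
  $n := d-2$ and fix a rational number~$\lambda$ with~$0 < \lambda \leq \kappa \cdot \|Y\|$.
  Given a word~$w$, we compute $W$ and~$u$ as in Theorem~\ref{theorem:word}.
  Let $T$ be the number of $d$-simplices in a triangulation of~$W \times S$, so
  that~$\|W \times S\| \leq T$. We choose~$k \in \N$ with
  \[ k \cdot \lambda - T > \max\{f(0), \dots, f(T)\} \]
  and compute a triangulation of the $S$-bundle~$M := W_{k \cdot u}$, formed
  with~$Z = Y$ (Remark~\ref{rmk:effective}). Let $m$ be the output of the
  assumed algorithm on~$M$.

  If $w = 1$, then $\|M\| \leq T$ by Theorem~\ref{theorem:twist}
  and~\eqref{eq:prod}, and so~$m \leq T$. If~$w \neq 1$, the same results
  give~$f(m) \geq \|M\| \geq k \cdot \lambda - T$, and so~$m > T$. This solves the
  word problem of~$G_0$, which is impossible.
\end{proof}

\subsection*{Organisation of this article}

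Section~\ref{sec:twist} establishes the twisting formula.
Theorem~\ref{theorem:complex} is proved in Section~\ref{sec:deg2},
Theorem~\ref{theorem:codim} in Section~\ref{sec:codim}, and
Theorem~\ref{theorem:word} in Section~\ref{sec:word}.

\section{The twisting formula}\label{sec:twist}

The manifold~$B_u$ is itself the fibre of a bundle~$B \times Z \to S^1$, and
the inclusion of a fibre over the circle preserves the semi-norm of invariant
classes. The latter is an instance of Gromov's averaging over amenable
groups~\cite{Gro}. We use the \emph{duality principle}~\cite[Lemma~6.1]{Fri}:
for every homology class~$\gamma$, the number~$\|\gamma\|_1$ is the maximum
of~$\langle c, \gamma\rangle$ over all singular cocycles~$c$
with~$\|c\|_\infty \leq 1$.

\subsection{Invariant classes in mapping tori}

\begin{lemma}\label{lem:torus}
  Let $h \colon M \to M$ be a homeomorphism and let $i \colon M \to T_h$ be the
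  inclusion into its mapping torus. If $\gamma \in H_k(M)$
  satisfies~$h_*\gamma = \gamma$, then~$\|i_*\gamma\|_1 = \|\gamma\|_1$.
\end{lemma}
\begin{proof}
  Only~$\|i_*\gamma\|_1 \geq \|\gamma\|_1$ requires a proof. We view~$\gamma$ as
  a class on the infinite cyclic covering~$M \times \R \simeq M$ of~$T_h$. It is
  fixed by the generating deck transformation~$t$. Let $c$ be a cocycle
  on~$M \times \R$ with $\|c\|_\infty \leq 1$
  and~$\langle c,\gamma\rangle = \|\gamma\|_1$, and let $\mu$ be an invariant mean
  on~$\ell^\infty(\Z)$. Then
  \[ \overline c(\sigma) := \mu\bigl( j \mapsto c(t^j \circ \sigma) \bigr) \]
  defines a $t$-invariant cocycle with~$\|\overline c\|_\infty \leq 1$. Because
  $t_*\gamma = \gamma$, we still have~$\langle \overline c, \gamma\rangle = \|\gamma\|_1$.
  So $\overline c$ descends to a cocycle on~$T_h$ of norm at most~$1$ whose
  value on~$i_*\gamma$ is~$\|\gamma\|_1$.
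\end{proof}

\subsection{Proof of Theorem~\ref{theorem:twist}}

We consider the map
\[ \Phi \colon B \times Z \to S^1, \qquad (x,z) \mapsto p(z) - f_u(x) , \]
whose fibre over~$0$ is~$B_u$. Let $(\psi_t)_{t \in \R}$ be the flow of a vector
field on~$Z$ that lifts the unit vector field of~$S^1$. Then
$\Phi(x,\psi_t(z)) = \Phi(x,z) + t$. Hence, $\Phi$ identifies~$B \times Z$ with the
mapping torus of
\[ h \colon B_u \to B_u, \qquad (x,z) \mapsto \bigl(x, \psi_1(z)\bigr) . \]
The map~$h$ preserves the orientation, because $B \times Z$ is orientable, and
it satisfies~$\pi \circ h = \pi$. Writing~$\gamma = \xi \cap [B]$, we obtain
\[ h_*(\pi^!\gamma) = h_*\bigl( h^*\pi^*\xi \cap [B_u] \bigr)
   = \pi^*\xi \cap h_*[B_u] = \pi^!\gamma .
\]
By Lemma~\ref{lem:torus}, the inclusion~$i \colon B_u \to B \times Z$ preserves
the semi-norm of~$\pi^!\gamma$.

It remains to compute~$i_*(\pi^!\gamma)$. Let $\eta \in H^1(Z;\Z)$ be the class
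represented by~$p$. Then $\Phi$ represents~$1 \times \eta - u \times 1$. A fibre
over the circle is Poincar\'e dual to the class of the projection. Thus, with
the induced orientations on $F$ and~$B_u$, we have $\eta \cap [Z] = [F]$ and
\[ i_*[B_u] = (1 \times \eta - u \times 1) \cap \bigl([B] \times [Z]\bigr) . \]
Since $\pi^*\xi = i^*(\xi \times 1)$, it follows that
\[ i_*(\pi^!\gamma) = (\xi \times 1) \cap i_*[B_u]
   = \pm\, \gamma \times [F] \pm (u \cap \gamma) \times [Z] ,
\]
with signs that depend only on the degrees. This proves
Theorem~\ref{theorem:twist}. \qed

\section{A semi-norm with irrational kernel}\label{sec:deg2}

We first express the semi-norm of certain surface classes in terms of
commutators, and then specialise to a congruence subgroup of~$\SL_2(\Z[1/2])$.
Bounded cohomology has real coefficients. We identify the bounded cohomology of
an aspherical complex isometrically with that of its fundamental
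group~\cite[Theorem~5.5]{Fri}.

\subsection{Bounded classes and commutators}

Let $G$ be a group and let $\omega \in H^2_b(G)$ be represented by a normalised
bounded cocycle~$c \colon G \times G \to \R$. Let $G_c$ be the central extension
with underlying set~$\R \times G$ and product
\[ (r,g) \cdot (r',g') = \bigl(r + r' + c(g,g'),\ g \cdot g'\bigr) . \]
The first coordinate is a quasi-morphism on~$G_c$. Its homogenisation is
\[ \tau(r,g) = r + \lim_{m \to \infty} \frac1m \cdot \sum_{j=1}^{m-1} c(g^j,g) . \]
Like every homogeneous quasi-morphism, $\tau$ is invariant under conjugation and
additive on commuting elements~\cite[Section~2.2]{Cal}. For~$x,y \in G$ with
arbitrary lifts~$\widehat x, \widehat y \in G_c$, we put
\[ \tau_\omega(x,y) := \tau\bigl( [\widehat x, \widehat y] \bigr) . \]
Changing~$c$ by the coboundary of a bounded function changes~$G_c$ by an
isomorphism that moves the first coordinate by a bounded amount. Hence,
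$\tau_\omega(x,y)$ is well-defined. It is linear in~$\omega$, natural in~$G$,
antisymmetric in~$(x,y)$, and invariant under simultaneous conjugation of $x$
and~$y$.

\begin{exmp}\label{exa:tau}
  \hfil
  \begin{enumerate}
  \item Let $\varphi$ be a quasi-morphism on~$G$ with $\varphi(1) = 0$ and
    homogenisation~$\overline\varphi$, and let
    $c(g,g') := \varphi(gg') - \varphi(g) - \varphi(g')$. Then
    $g \mapsto (\varphi(g),g)$ is a homomorphism~$G \to G_c$. Hence,
    $\tau_{[c]}(x,y) = \overline\varphi([x,y])$.
  \item Let $G$ act on~$\R/\Z$ by orientation-preserving homeomorphisms, and let
    $\widetilde g$ be the lift of~$g$ to~$\R$ with~$\widetilde g(0) \in [0,1)$. The
    bounded Euler class~$\eu \in H^2_b(G)$ is represented by the
    $\{0,1\}$-valued cocycle~$c$ with
    $\widetilde g \circ \widetilde{g'} = \widetilde{gg'} + c(g,g')$. On the
    subgroup~$\Z \times G \subset G_c$, the map~$\tau$ is the translation number
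    of~$\widetilde g + r$. Hence, $\tau_\eu(x,y)$ is congruent modulo~$\Z$ to the
    rotation number of~$[x,y]$.
  \end{enumerate}
\end{exmp}

\begin{lemma}\label{lem:genus2}
  Let $\Sigma$ be a closed surface of genus~$2$ with
  $\pi_1(\Sigma) = \langle x,y,x',y' \mid [x,y] \cdot [x',y'] \rangle$. For a
  suitable orientation, all~$\omega \in H^2_b(\pi_1(\Sigma))$ satisfy
  \[ \bigl\langle \omega, [\Sigma] \bigr\rangle = \tau_\omega(x,y) + \tau_\omega(x',y') . \]
\end{lemma}
\begin{proof}
  By the usual description of central extensions of surface groups,
  $\langle \omega,[\Sigma]\rangle$ is the central element
  $[\widehat x,\widehat y] \cdot [\widehat{x'},\widehat{y'}] \in \R$. The two
  commutators commute, because their product is central. Now apply~$\tau$, which
  is the identity on~$\R$.
\end{proof}

\subsection{Surfaces from free subgroups}

The next construction is a variant of the doubling construction of Heuer and
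L\"oh~\cite{HLspec} that keeps track of dimension and asphericity. It relies on
the following theorem.

\begin{thm}[\protect{\cite[Theorem~1]{BBFIPP}}]\label{thm:bbfipp}
  Let $\Lambda$ be the fundamental group of a finite graph of groups with
  countable vertex groups~$\Lambda_v$ and amenable edge groups. Then the
  restriction map~$H^2_b(\Lambda) \to \bigoplus_v H^2_b(\Lambda_v)$ has a right
  inverse that is isometric for the maximum norm on the direct sum.
\end{thm}

We call~$(x,y)$ a \emph{free pair} if $x$ and~$y$ freely generate a free group
of rank~$2$.

\begin{prop}\label{prop:surfaces}
  Let $K$ be a finite aspherical $2$-complex and let $(x_i,y_i)$
  and~$(x_i',y_i')$, for~$1 \leq i \leq r$, be free pairs in~$G := \pi_1(K)$.
  Then there exist a finite aspherical $2$-complex~$X$ and disjoint
  $\pi_1$-injective subcomplexes~$\Sigma_1, \dots, \Sigma_r$ that are oriented
  closed surfaces of genus~$2$, such that for all~$a \in \R^r$
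  \[ \Bigl\| \sum_i a_i \cdot [\Sigma_i] \Bigr\|_1
     = \sup_{\substack{\omega \in H^2_b(G)\\ \|\omega\|_\infty \leq 1}}\
       \sum_i a_i \cdot \bigl( \tau_\omega(x_i,y_i) + \tau_\omega(x_i',y_i') \bigr) .
  \]
\end{prop}
\begin{proof}
  Let $\Sigma_i$ be a surface of genus~$2$, cut into two one-holed tori. Let
  $R_i, R_i' \subset \Sigma_i$ be their spines, each a wedge of two circles
  carrying the standard generators. We choose cellular maps $R_i \to K$
  and~$R_i' \to K$ that send these generators to $(x_i,y_i)$ and~$(x_i',y_i')$.
  Let $X$ be obtained from~$K \sqcup \Sigma_1 \sqcup \dots \sqcup \Sigma_r$ by
  gluing in the mapping cylinders of these maps.

  Then $X$ is a finite $2$-complex. It is a graph of aspherical spaces with
  $\pi_1$-injective edge maps. Therefore, $X$ is aspherical and each~$\Sigma_i$
  is $\pi_1$-injective~\cite[Theorem~1B.11]{Hat}.

  The complement of~$R_i \cup R_i'$ in~$\Sigma_i$ is an open annulus. Collapsing
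  the mapping cylinders thus shows that $X$ is homotopy equivalent to~$K$ with
  $r$~annuli attached, along the loops $[x_i,y_i]$ and~$[x_i',y_i']^{-1}$. So
  $\pi_1(X)$ is the fundamental group of a graph of groups with the single
  vertex group~$G$ and infinite cyclic edge groups. By Theorem~\ref{thm:bbfipp},
  restriction maps the unit ball of~$H^2_b(\pi_1(X))$ onto the unit ball
  of~$H^2_b(G)$.

  In~$\pi_1(X)$, the two pairs of standard generators of~$\pi_1(\Sigma_i)$ are
  conjugate to the pairs $(x_i,y_i)$ and~$(x_i',y_i')$. Hence,
  Lemma~\ref{lem:genus2} gives
  \[ \bigl\langle \omega, [\Sigma_i] \bigr\rangle
     = \tau_{\omega|_G}(x_i,y_i) + \tau_{\omega|_G}(x_i',y_i')
  \]
  for all~$\omega \in H^2_b(\pi_1(X))$. The duality principle completes the proof.
\end{proof}

\subsection{A congruence subgroup of~$\SL_2(\Z[1/2])$}

Let $\Gamma$ be the kernel of the reduction~$\SL_2(\Z[1/2]) \to \SL_2(\Z/3)$. It
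acts on the circle of rays in~$\R^2$. Let $\eu \in H^2_b(\Gamma)$ be the bounded
Euler class of this action. We consider the matrices
\[ x := \begin{pmatrix} 4 & 0 \\ 0 & 1/4 \end{pmatrix}
   \quad\text{and}\quad
   y := \frac18 \cdot \begin{pmatrix} -1 & 3 \\ 3 & -73 \end{pmatrix} .
\]
Both have determinant~$1$ and reduce to the identity modulo~$3$, so they lie
in~$\Gamma$.

\begin{prop}\label{prop:lattice}
  \hfil
  \begin{enumerate}
  \item The group~$\Gamma$ is the fundamental group of a finite aspherical $2$-complex.
  \item The pairs $(x,y)$ and~$(x^2,y)$ are free.
  \item The number~$e_1 := \tau_\eu(x,y)$ is transcendental, and
    $e_2 := \tau_\eu(x^2,y)$ lies in~$1/2 + \Z$.
  \item We have~$H^2_b(\Gamma) = \R \cdot \eu$.
  \end{enumerate}
\end{prop}
\begin{proof}
  \emph{Ad~1.}
  Let $g = 1 + 3 \cdot A \in \Gamma$. From~$\det g = 1$ we obtain
  $\tr g = 2 - 9 \cdot \det A$, where $\det A \in \Z[1/2]$. If $g$ has finite
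  order, then $\tr g \in \{0,\pm1,\pm2\}$. This forces~$\tr g = 2$ and
  so~$g = 1$. Hence, $\Gamma$ is torsion-free.

  The group~$\SL_2(\Z[1/2])$ is an amalgam of two copies of~$\SL_2(\Z)$ over a
  subgroup of finite index~\cite[Section~II.1.4]{Ser}. Its finite-index
  subgroup~$\Gamma$ acts cocompactly on the Bass--Serre tree. The stabilisers are
  torsion-free subgroups of finite index in copies of~$\SL_2(\Z)$, and so they
  are finitely generated and free. The associated graph of finite graphs is the
  desired complex.

  \emph{Ad~2.}
  We play ping-pong on the projective line over~$\Q_2$. The discs
  \[ D_+ := -1/3 + 8 \cdot \Z_2 \quad\text{and}\quad D_- := 73/3 + 8 \cdot \Z_2 \]
  lie in~$\Z_2^\times$. They are disjoint, because $74/3$ has $2$-adic
  valuation~$1$. The M\"obius transformation~$y$ satisfies
  \[ \bigl( y(z) + 1/3 \bigr) \cdot ( z - 73/3 ) = -64/9 . \]
  Hence, $y$ maps the complement of~$D_-$ into~$D_+$, and $y^{-1}$ maps the
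  complement of~$D_+$ into~$D_-$. Thus, every non-zero power of~$y$ maps the
  complement of~$\Z_2^\times$ into~$\Z_2^\times$. On the other hand,
  $x(z) = 16 \cdot z$, so every non-zero power of~$x$ maps~$\Z_2^\times$ into its
  complement. By the ping-pong lemma, $(x,y)$ is a free pair, and then so
  is~$(x^2,y)$.

  \emph{Ad~3.}
  For the diagonal matrix~$\delta$ with entries $\lambda$ and~$\lambda^{-1}$, a
  direct computation gives
  \[ \tr\, [\delta,y] = 2 - \frac9{64} \cdot (\lambda - \lambda^{-1})^2 . \]
  Taking~$\lambda = 4$, we find~$\tr\,[x,y] = 23/1024$. So $[x,y]$ is conjugate
  to a rotation, and Example~\ref{exa:tau}.2 shows that
  \[ e_1 \in \pm \frac{\arccos(23/2048)}{2 \cdot \pi} + \Z . \]
  As in~\cite[Section~2.1]{HLtrans}, this number is irrational by Niven's
  theorem~\cite[Corollary~3.12]{Niv}, and hence transcendental by the
  Gelfond--Schneider theorem.

  Taking~$\lambda = 16$, we find~$\tr\,[x^2,y] < -2$. So $[x^2,y]$ has a negative
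  eigenvalue and interchanges two opposite rays. Its rotation number is
  therefore~$1/2$.

  \emph{Ad~4.}
  Burger and Monod proved the following~\cite[Corollary~24]{BM}: for an
  irreducible lattice in a product of simply connected, almost simple, isotropic
  groups over local fields of total rank at least~$2$, the dimension of~$H^2_b$
  is the number of Hermitian factors. The group~$\Gamma$ is an irreducible
  lattice in~$\SL_2(\R) \times \SL_2(\Q_2)$, so $H^2_b(\Gamma)$ is
  one-dimensional. By the third part, $\eu \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:complex}]
  We apply Proposition~\ref{prop:surfaces} to~$\Gamma$, with $r = 2$ and
  \[ (x_1,y_1) = (x_1',y_1') = (x,y), \qquad (x_2,y_2) = (x_2',y_2') = (x^2,y) . \]
  Every class in~$H^2_b(\Gamma)$ is a multiple of~$\eu$. Moreover,
  $\|\eu\|_\infty > 0$, because $e_1 \neq 0$ and the supremum in
  Proposition~\ref{prop:surfaces} is finite. We obtain
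  \[ \bigl\| a \cdot [\Sigma_1] + b \cdot [\Sigma_2] \bigr\|_1
     = \frac{2}{\|\eu\|_\infty} \cdot | a \cdot e_1 + b \cdot e_2 | .
  \]
  As $e_2$ is a non-zero rational number, $\theta := e_2/e_1$ is transcendental.
\end{proof}

\section{From degree two to codimension one}\label{sec:codim}

We realise the given $2$-classes as slices of $3$-classes of semi-norm zero in
an aspherical $4$-manifold. Twisting along the slicing class then converts them
into classes of codimension~$1$ in dimension~$6$.

\subsection{An aspherical $4$-manifold}

\begin{thm}[reflection group trick~\protect{\cite{Dav83}\cite[Chapter~11]{Dav08}}]\label{thm:davis}
  Every oriented compact connected aspherical PL~manifold~$N$ with boundary is a
  retract of an oriented closed connected aspherical PL~manifold of the same
  dimension.
\end{thm}

Explicitly, one chooses a flag triangulation of~$\partial N$ with vertex
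set~$I$ and glues copies of~$N$, indexed by~$(\Z/2)^I$, along the dual cells of
the vertices. The retraction is the folding map. We need only dimension~$4$,
where PL~manifolds are smoothable.

\begin{prop}\label{prop:4mfd}
  Let $X$ and~$\Sigma_1, \dots, \Sigma_r$ be as in Theorem~\ref{theorem:codim}.
  Then there exist an oriented closed connected aspherical smooth
  $4$-manifold~$B$, a class~$v \in H^1(B;\Z)$, and integral
  classes~$\beta_1, \dots, \beta_r \in H_3(B)$ such that:
  \begin{enumerate}
  \item We have~$\|\beta_i\|_1 = 0$ for all~$i$.
  \item For all~$a \in \R^r$, we have
    $\bigl\| v \cap \sum_i a_i \cdot \beta_i \bigr\|_1
    = \bigl\| \sum_i a_i \cdot [\Sigma_i] \bigr\|_1$, where the right-hand side is
    computed in~$X$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Let $V_i := \Sigma_i \times S^1$ and let $X'$ be obtained by gluing each~$V_i$
  to~$X$ along~$\Sigma_i \times \{0\}$. Since $\Sigma_i$ is aspherical and
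  $\pi_1$-injective on both sides, $X'$ is aspherical. The
  projections~$V_i \to \Sigma_i$ define a retraction~$X' \to X$. The
  projections~$V_i \to S^1$, together with the constant map on~$X$, define a
  class~$v_0 \in H^1(X';\Z)$. We orient~$V_i$ so
  that~$v_0 \cap [V_i] = [\Sigma_i]$.

  Next, we thicken~$X'$ to a $4$-manifold. The complex~$X'$ arises
  from~$V := V_1 \sqcup \dots \sqcup V_r$ by attaching finitely many cells of
  dimension at most~$2$. Starting with~$V \times [0,1]$, we add a $0$-handle for
  each $0$-cell and a $1$-handle for each $1$-cell, preserving orientability and
  staying away from~$V \times \{0\}$. Let $N_1$ be the result. The
  manifold~$\partial_+ N_1 := \partial N_1 \setminus (V \times \{0\})$ is a
  connected sum of the~$V_i$ and of copies of~$S^1 \times S^2$, and its inclusion
  into~$N_1$ is an isomorphism on~$\pi_1$. Hence, the attaching maps of the
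  $2$-cells can be represented by disjoint embedded circles in the oriented
  $3$-manifold~$\partial_+ N_1$. Attaching $2$-handles along them, with arbitrary
  framings, gives an oriented compact $4$-manifold~$N$ that is homotopy
  equivalent to~$X'$.

  Let $B$ be obtained from~$N$ by Theorem~\ref{thm:davis}. There are maps
  $j \colon X' \to B$ and~$\rho \colon B \to X'$
  with~$\rho \circ j \simeq \mathrm{id}_{X'}$. We put
  \[ v := \rho^* v_0 \quad\text{and}\quad \beta_i := j_*[V_i] . \]

  \emph{Ad~1.} We have~$\|\beta_i\|_1 \leq \|\Sigma_i \times S^1\| = 0$.

  \emph{Ad~2.} We have~$v \cap \beta_i = j_*(v_0 \cap [V_i]) = j_*[\Sigma_i]$. The
  map~$j|_X \colon X \to B$ has a left homotopy inverse, and so it
  preserves~$\|\cdot\|_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:codim}}

First, let $n = 6$. Let $B$, $v$, and~$\beta_i$ be as in
Proposition~\ref{prop:4mfd}. We use Setup~\ref{setup} with~$Z = Y$ and define
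\[ W := B_v \quad\text{and}\quad \zeta_i := \pi^!\beta_i \in H_5(W) . \]
Then $W$ is an oriented closed connected aspherical $6$-manifold and the
classes~$\zeta_i$ are integral. Let $a \in \R^r$ and
$\beta := \sum_i a_i \cdot \beta_i$. As~$\|\beta\|_1 = 0$, the
class~$\beta \times [S]$ has semi-norm zero. Theorem~\ref{theorem:twist}
therefore gives
\[ \Bigl\| \sum_i a_i \cdot \zeta_i \Bigr\|_1 = \|\pi^!\beta\|_1
   = \bigl\| (v \cap \beta) \times [Y] \bigr\|_1 .
\]
By~\eqref{eq:prod}, this number lies between $\|Y\| \cdot \|v \cap \beta\|_1$
and~$10 \cdot \|Y\| \cdot \|v \cap \beta\|_1$. The second part of
Proposition~\ref{prop:4mfd} now yields the claim.

For~$n \geq 8$, we fix an oriented closed connected hyperbolic manifold~$P$ of
dimension~$n - 6 \geq 2$ and replace $W$ and~$\zeta_i$ by $W \times P$
and~$\zeta_i \times [P]$. Since~$\|P\| > 0$, the claim follows
from~\eqref{eq:prod}. \qed

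\subsection{More on the gap at zero}

In the proof of Theorem~\ref{theorem:dense}, only the term~$[W] \times [S]$ can
keep the simplicial volumes away from zero. It would disappear for a fibre of
simplicial volume zero:

\begin{corr}\label{cor:gap}
  Let $Z \to S^1$ be as in Setup~\ref{setup}, with aspherical fibre~$F$, and
  suppose that $\|F\| = 0$ and~$\|Z\| > 0$. Then $\SVa(d)$ is dense
  in~$\R_{\geq 0}$ for $d = \dim Z + 5$ and for all~$d \geq \dim Z + 7$.
\end{corr}
\begin{proof}
  We take $W$, $\zeta_1$, $\zeta_2$, and~$u$ as in the proof of
  Theorem~\ref{theorem:dense}, with~$n = d - \dim F$, but we form~$W_u$ using~$Z$.
  Theorem~\ref{theorem:twist} and~\eqref{eq:prod} give
  \[ \|W_u\| = |a + \theta \cdot b| \cdot \bigl\| \zeta_1 \times [Z] \bigr\|_1 , \]
  and the last factor is positive.
\end{proof}

We do not know whether such a mapping torus exists. There is none of
dimension~$4$, by a theorem of Bucher and Neofytidis~\cite{BN}.

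\section{Encoding the word problem}\label{sec:word}

Collins and Miller showed that there is a finite aspherical $2$-complex~$K_0$
whose fundamental group~$G_0$ has unsolvable word problem~\cite{CM}. Let $L$ be
the free group on $s$ and~$t$, and let
\[ G := G_0 * L = \pi_1(K_0 \vee S^1 \vee S^1) . \]
For each~$w \in G_0$, the pair~$(w t w^{-1}, s)$ is free. This is clear
for~$w = 1$ and follows from normal forms in the free product for~$w \neq 1$.

\subsection{A family of $2$-classes}

Given a word~$w$, we apply Proposition~\ref{prop:surfaces} to the
complex~$K_0 \vee S^1 \vee S^1$, with $r = 1$ and the free pairs $(s,t)$
and~$(wtw^{-1},s)$. Let $\Sigma_w \subset X_w$ be the result.

\begin{lemma}\label{lem:word}
  There is a constant~$D > 0$ such that, for all words~$w$:
  \begin{enumerate}
  \item If $w = 1$ in~$G_0$, then~$\|[\Sigma_w]\|_1 = 0$.
  \item If $w \neq 1$ in~$G_0$, then~$\|[\Sigma_w]\|_1 \geq 1/D$.
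  \end{enumerate}
\end{lemma}
\begin{proof}
  By Proposition~\ref{prop:surfaces} and antisymmetry, $\|[\Sigma_w]\|_1$ is the
  supremum of
  \[ \tau_\omega(s,t) - \tau_\omega(s, wtw^{-1}) \]
  over all~$\omega \in H^2_b(G)$ with~$\|\omega\|_\infty \leq 1$.

  \emph{Ad~1.} If~$w = 1$, this difference vanishes.

  \emph{Ad~2.} Let $h$ be the homogenisation of the Brooks counting
  quasi-morphism on~$L$ for the word~$[s,t]$, and let $D$ be its defect. Then
  $h([s,t]) = 1$ and~$h(s) = h(t) = 0$. Following Rolli's construction of split
  quasi-morphisms~\cite{Rol}, we define~$\varphi(g)$, for~$g \in G$, as the sum of
  the values of~$h$ on the $L$-syllables in the normal form of~$g$. When two
  normal forms are multiplied, some syllables cancel in pairs and at most one
  further pair merges. Since $h$ is odd, the defect of~$\varphi$ is at most~$D$.
  So the associated class~$\omega \in H^2_b(G)$
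  satisfies~$\|\omega\|_\infty \leq D$.

  We have~$\varphi|_L = h$, and thus $\tau_\omega(s,t) = 1$ by
  Example~\ref{exa:tau}.1. If~$w \neq 1$, every $L$-syllable of an element
  of~$\langle s, wtw^{-1} \rangle$ is a power of $s$ or of~$t$. Hence, $\varphi$
  vanishes on this subgroup and~$\tau_\omega(s,wtw^{-1}) = 0$. The class~$\omega/D$
  gives the desired bound.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:word}}

We apply Theorem~\ref{theorem:codim} to~$\Sigma_w \subset X_w$ and obtain a
manifold~$W$ with an integral class~$\zeta_1 \in H_{n-1}(W)$. Let
$u \in H^1(W;\Z)$ be Poincar\'e dual to~$\zeta_1$. By Lemma~\ref{lem:word}, the
two estimates hold with~$\kappa := 1/(C_n \cdot D)$. It remains to see that $W$
and~$u$ can be computed from~$w$.

\begin{rmk}\label{rmk:effective}
  We fix triangulations for which $Y \to S^1$ is simplicial. An integral
  simplicial $1$-cocycle on a triangulated manifold~$B$ defines a
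  map~$B \to \R/\Z$ that is affine on each simplex and represents the class~$u$
  of the cocycle. The pull-back of~$Y$ along this map is homeomorphic to~$B_u$.
  It is a subpolyhedron of~$B \times Y$ given by rational linear equations, and so
  it can be triangulated by an algorithm.
\end{rmk}

The complexes~$X_w$ differ only in the attaching map of one $2$-cell, which is an
explicit edge loop. Consequently, the manifold~$N$ in the proof of
Proposition~\ref{prop:4mfd} arises from a fixed triangulated $4$-manifold by
attaching one $2$-handle, along a knot in the boundary whose homotopy class in
that $4$-manifold is given explicitly. Such a knot, together with a
simplicial homotopy and a simplicial attaching map for the handle, can be found by
exhaustive search through subdivisions.

The reflection construction is a finite gluing of copies of~$N$, for which we use
the barycentric subdivision of~$\partial N$ as flag triangulation. The
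class~$\beta_1$ is carried by a subcomplex of~$N$, and $v$ is pulled back from~$N$
by the folding map. Remark~\ref{rmk:effective} provides a triangulation of~$B_v$
and hence, for~$n \geq 8$, of~$B_v \times P$. Finally, $u$ is obtained by pulling
back the Poincar\'e dual of~$\beta_1$ from~$B$, up to a sign that does not affect
the estimates. This dual is computed by linear algebra over~$\Z$ in simplicial
chains.

This completes the proof of Theorem~\ref{theorem:word}. \qed

\end{document}
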